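# The Euclidean dimensions of the 27 geodesic networks in the directed landscape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dauvergne proved that exactly 27 geodesic networks occur in the directed landscape. He computed the Hausdorff dimensions of their endpoint sets in the 1:2:3 metric and left the Euclidean dimensions open. We compute the dimensions of all 27 sets for every relative scaling of space and time. The Euclidean dimensions take the values $4,\frac{10}3,3,\frac83,2,\frac{11}6,\frac43,1,\frac12,0$. We also show that the set of 3-star points has Euclidean dimension 1, and prove a dimension formula valid for all its subsets simultaneously.

## 1. Introduction

Let $\mathcal L(p;q)$, for $p=(x,s)$ and $q=(y,t)$ with $s<t$, be the directed landscape [DOV]. The union $\Gamma(p;q)$ of all geodesics from $p$ to $q$ is a finite directed graph. Let $N(G)$ be the set of $(p;q)$ for which this graph is isomorphic to $G$ or its transpose. Let $\mathrm{Star}_k$ be the set of points at which $k$ otherwise disjoint geodesics all start, or all end.

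### Previous results

Write $\dim_E$ for Euclidean Hausdorff dimension. Write $\dim_{1:2:3}$ for Hausdorff dimension in the metric $|x-x'|^{1/2}+|s-s'|^{1/3}$ on $\mathbb R^2$, or in the product metric on $\mathbb R^4$.

**Theorem (Dauvergne [D, Theorems 1.1, 1.2, 1.5]).** *Almost surely, exactly 27 graphs $G=(V,E)$ occur. Their source and sink have degrees $k,\ell\le3$, and the other vertices have degree 3 and span a forest. Moreover,*
$$\dim_{1:2:3}N(G)=d(G):=12-\tfrac12(|V|+k^2+\ell^2),$$
*and $\dim_{1:2:3}\mathrm{Star}_2=4$, $\dim_{1:2:3}\mathrm{Star}_3=2$.*

The Euclidean dimensions of the sets $N(G)$ are explicitly left unaddressed in [D]. Comparing the two metrics gives only
$$\max\{d/3,\ d/2-1\}\le\dim_EN(G)\le\min\{d/2,\ (d+2)/3\},\qquad d=d(G),\tag{1}$$
and $2/3\le\dim_E\mathrm{Star}_3\le1$.

Some related Euclidean dimensions are known.

- Bates, Ganguly and Hammond [BGH] obtained $1/2$ for pairs at fixed times joined by two disjoint geodesics.
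- Ganguly and Zhang [GZ] obtained $5/3$ for 2-stars with two fixed targets, and $2/3$ for those on a fixed vertical line.
- Bhatia [B] obtained $4/3$ for points with two infinite geodesics in a fixed direction, and countability for points with three.

The later classifications of fixed-time networks [DP] and infinite networks [RS] concern different sets.

### New results

For $\beta>0$, a *$\beta$-box of size $r$* is a rectangle of spatial width $r$ and duration $r^\beta$. In $\mathbb R^4$ it is a product of two such rectangles. Let $\dim_\beta$ be the Hausdorff dimension defined by covers with $\beta$-boxes and the sums $\sum r_i^\alpha$. Then
$$\dim_1=\dim_E,\qquad \dim_{3/2}=\tfrac12\dim_{1:2:3}.$$

**Theorem A.** *Almost surely, for all 27 graphs and all $\beta>0$, $\dim_\beta N(G)$ is given by the following table.*

| Degrees | Vertices | Graphs | $d(G)$ | $\beta\le3/2$ | $\beta\ge3/2$ | **Euclidean** |
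|---|---|---|---|---|---|---|
| 1, 1 | 2 | 1 | 10 | $2+2\beta$ | $2+2\beta$ | **4** |
| 1, 2 | 3 | 1 | 8 | $2+4\beta/3$ | $1+2\beta$ | **10/3** |
| 2, 2 | 2 | 1 | 7 | $2+\beta$ | $1/2+2\beta$ | **3** |
| 2, 2 | 4 | 2 | 6 | $2+2\beta/3$ | $2\beta$ | **8/3** |
| 1, 3 | 4 | 1 | 5 | $1+\beta$ | $1+\beta$ | **2** |
| 2, 3 | 3 | 1 | 4 | $3/2+\beta/3$ | $4\beta/3$ | **11/6** |
| 2, 3 | 5 | 5 | 3 | $1+\beta/3$ | $\beta$ | **4/3** |
| 3, 3 | 2 | 1 | 2 | $1$ | $2\beta/3$ | **1** |
| 3, 3 | 4 | 3 | 1 | $1/2$ | $\beta/3$ | **1/2** |
| 3, 3 | 6 | 11 | 0 | $0$ | $0$ | **0** |

Dauvergne's formula, which we use as an input, is the case $\beta=3/2$. For $d=3,4,5$ the Euclidean dimension lies strictly between the bounds in (1).

Let $\Pi_x$ and $\Pi_t$ denote projection to the space and time coordinates.

**Theorem B.** *Almost surely, for all $\beta>0$,*
$$\dim_\beta\mathrm{Star}_2=\max\{1+2\beta/3,\ 1/2+\beta\},\qquad \dim_\beta\mathrm{Star}_3=\max\{1,\ 2\beta/3\}.$$
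*In particular $\dim_E\mathrm{Star}_3=1$. Moreover, almost surely, every subset $A\subset\mathrm{Star}_3$ satisfies*
$$\dim_EA=\dim_E\Pi_xA=\tfrac12\dim_{1:2:3}A,\qquad \dim_E\Pi_tA=\tfrac13\dim_{1:2:3}A.$$

**Corollary C.** *Almost surely:*

1. *The pairs joined by exactly $1,2,3,4,5,6$ geodesics form sets of Euclidean dimension $4,\frac{10}3,\frac83,\frac83,\frac43,\frac43$, respectively.*
2. *$\dim_E\Pi_xN(G)$ is the constant term in the column $\beta\le3/2$, and $\dim_E\Pi_tN(G)$ is the coefficient of $\beta$ in the column $\beta\ge3/2$.*

### Method

A Euclidean square is a long column of $\varepsilon^2\times\varepsilon^3$ cells. To compare dimensions, we must bound the number of exceptional cells in every column, and for $\beta>3/2$ in every row. We prove arm estimates that hold conditionally on the future of the landscape. These can be multiplied to bound all moments of the cell counts.

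Deriving uniform dimension results from such moment bounds goes back to Kaufman [K]. The link between disjoint geodesics and nearly touching lines goes back to Hammond [H], and we use it in the form of [D, §4.2]. Separating the sum of the lines from their gaps, and cutting a network into two stars and a forest, are also ideas from [D].

## 2. Notation and quoted results

Throughout, $\varepsilon$ is a small power of $1/2$ and $\lambda=\log(1/\varepsilon)$. We write $X\lessapprox Y$ if, for every $\eta>0$, we have $X\le\varepsilon^{-\eta}Y$ for all small $\varepsilon$, uniformly in the parameters not declared fixed. In almost sure statements the threshold for $\varepsilon$ may be random.

An event is *negligible* if its probability is $O(\varepsilon^m)$ for every $m$. All σ-algebras are completed. Events asserting the existence of paths are analytic, hence measurable.

**(F1) Basic properties** [DOV], [D, §2.1]. The landscape is invariant in law under translations, time reversal and 1:2:3 scaling. It is independent on time intervals with disjoint interiors. It satisfies $\mathcal L(p;q)\ge\mathcal L(p;v)+\mathcal L(v;q)$, with equality exactly when $v$ lies on a geodesic from $p$ to $q$. Almost surely, any two geodesics $\pi,\gamma$ on $[s,t]$ with $\pi(s)<\gamma(s)$ and $\pi(t)<\gamma(t)$ satisfy $\pi\le\gamma$.

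**(F2) Coalescence** [D, Lemmas 3.1, 3.6, 4.9]. Almost surely:

1. Only countably many points with rational time coordinate are interior points of geodesics.
2. If $v$ is an interior point of a geodesic from $p$, then it is an interior point of a geodesic from $p$ to some $\xi\in\mathbb Q^2$.
3. Let $v_1,v_2,v_3$ be any distinct points at a common time, and prescribe the differences $\mathcal L(p;v_i)-\mathcal L(p;v_j)$. At most 135 points $p$ have these differences and are joined to the $v_i$ by geodesics meeting only at $p$.

**(F3) Geodesic regularity** [DOV, Theorem 1.7]. For fixed endpoints at times $s$ and $s+T$, the geodesic at time $s+h$ is within
$$\Xi\, h^{2/3}\log^{1/3}(2T/h)$$
of the straight chord, for all $0<h\le T$. Here $\mathbb P(\Xi>m)\le Ce^{-cm^3}$ with universal constants.

**(F4) The extended landscape** [DZ]; see also [D, §2.4]. For ordered $k$-tuples $\mathbf x,\mathbf y$, let $\mathcal L(\mathbf x,s;\mathbf y,t)$ be the maximal total length of $k$ paths from $(x_i,s)$ to $(y_i,t)$ that are disjoint on $(s,t)$. This function is locally Hölder of every order below $1/2$ in space and below $1/3$ in time.

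Put $\mathcal S(\mathbf x,\mathbf y)=\mathcal L(\mathbf x,0;\mathbf y,1)$ and $\mathcal R=\mathcal S+\|\mathbf x-\mathbf y\|_2^2$. The two-point bound of [DZ, §5.1] gives, for every $m\ge1$,
$$\mathbb E|\mathcal R(u)-\mathcal R(u')|^m\le C_{k,m}\|u-u'\|^{m/2}\qquad(\|u-u'\|<1).\tag{2}$$

Write $y^k=(y,\dots,y)$. The identities $\sum_{i\le k}\mathcal A_i(y)=\mathcal S(0^k,y^k)$ define a parabolic Airy line ensemble $\mathcal A$, with gaps $g_i=\mathcal A_i-\mathcal A_{i+1}>0$. Written out for two and three paths, [DZ, Theorem 1.3 and Proposition 5.9] give
$$\sum_{i\le2}\mathcal A_1(y_i)-\mathcal S(0^2,\mathbf y)=\min_{[y_1,y_2]}g_1,\tag{3}$$
$$\sum_{i\le3}\mathcal A_1(y_i)-\mathcal S(0^3,\mathbf y)=\min\,[g_1(z_1)+g_2(z_2)+g_1(z_3)].\tag{4}$$
The last minimum is over $y_1\le z_1\le y_2\le z_3\le y_3$ and $z_1\le z_2\le z_3$.

**(F5) Brownian comparison** [D2], as stated in [D, Theorem 2.9]. On an interval of length $T\ge1$, the law of $(\mathcal A_1,\mathcal A_2,\mathcal A_3)$ is at most $e^{cT^3}$ times a mixture, over endpoint values, of the laws of three independent Brownian bridges of variance 2. The gaps are stationary, and $\mathbb P(g_1(0)+g_2(0)>m)\le Ce^{-cm^{3/2}}$.

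**(F6) Spatial mixing** [HP, §3]. Let $E^-$ and $E^+$ be events determined by the values $\mathcal L(p;q)$ with $p,q$ in $(-\infty,-D]\times[0,1]$ and in $[D,\infty)\times[0,1]$, respectively. Then
$$|\mathbb P(E^-\cap E^+)-\mathbb P(E^-)\mathbb P(E^+)|\le Ce^{-cD^3}.$$
This input is needed only for $\beta>3/2$ and for the time projections.

## 3. Nearly touching Airy lines

Let $K\le2\lambda^{1/4}$ be a positive integer, $I=[-K,K]$, and $\varepsilon\le\sigma\le1$. For a deterministic continuous $f$ and compact intervals $J_1,J_2\subset I$, define
$$\mathsf{Pinch}=\{\exists\, z_1\le z_2\le z_3\text{ in }I:\ g_1(z_1),g_2(z_2),g_1(z_3)\le\sigma\},$$
$$\mathsf{Tie}=\Big\{\big|\max_{J_1}(\mathcal A_1+f)-\max_{J_2}(\mathcal A_1+f)\big|\le\sigma\Big\}.$$

For $\sigma^2\le\delta\le1$, a *$\delta$-triple* consists of compact intervals $J_1,J_2\subset J\subset I$ with $|J|\le12K\delta$, such that either $\operatorname{dist}(J_1,J_2)\ge\delta$ or $\delta=\sigma^2$.

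There is a family $\mathcal T$ of triples such that
$$\text{every pair }z\le z'\text{ in }I\text{ lies in some }J_1\times J_2,\qquad \sum_{\mathcal T}\delta\lessapprox1.\tag{5}$$
For pairs with $z'-z<6\sigma^2$, use $O(K\sigma^{-2})$ overlapping intervals $J=J_1=J_2$ of length at most $12\sigma^2$. For the other pairs, take each dyadic $\delta\in[\sigma^2,1]$ and all pairs of dyadic intervals of length $\delta$ at distance between $\delta$ and $6K\delta$, with $J$ their convex hull. The pair $(z,z')$ is covered at the largest dyadic $\delta\le1$ with $3\delta\le z'-z$. The sum in (5) is $O(K^2\lambda)$.

**Lemma 1.** *Uniformly in all these data:*

- (a) $\mathbb P(\min_Ig_1\le\sigma)\lessapprox\sigma$.
- (b) *For a $\delta$-triple,* $\mathbb P(\min_Jg_1\le\sigma,\ \mathsf{Tie})\lessapprox\sigma^2\delta^{1/2}$.
- (c) $\mathbb P(\mathsf{Pinch})\lessapprox\sigma^3$.
- (d) *If $\operatorname{dist}(J_1,J_2)\ge\delta$, then* $\mathbb P(\mathsf{Pinch}\cap\mathsf{Tie})\lessapprox\sigma^4\delta^{-1/2}$.

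*Proof.* Outside a negligible event, $g_1+g_2\le\lambda$ at $\pm(K+1)$. Apply (F5) on $[-K-1,K+1]$, at a cost $e^{O(\lambda^{3/4})}\lessapprox1$. It remains to prove the bounds for independent bridges $B_1,B_2,B_3$ whose endpoints are deterministic, ordered, and within $\lambda$ of each other at each end. We may intersect each event with
$$\mathsf O=\{B_1\ge B_2\ge B_3\text{ on }[-K-1,K+1]\}.$$

*Density bounds.* Let $B$ be a bridge on this interval, and let $h$ be deterministic and continuous. Suppose $\operatorname{dist}(J_1,J_2)\ge\delta$. The three complementary intervals have lengths $l_0\ge1$, $l_1\ge\delta$, $l_2\ge1$.

Condition on the increments of $B$ within $J_1$ and within $J_2$. The increments across the three complementary intervals are then independent Gaussians conditioned on their sum. The first two have joint density at most
$$C\Big(\frac{l_0+l_1+l_2}{l_0l_1l_2}\Big)^{1/2}\le C\delta^{-1/2},$$
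and the middle one has density at most $C\delta^{-1/2}$. Hence both
$$\big(\min_{J_1}(B+h),\ \min_{J_2}(B+h)\big)\quad\text{and}\quad\max_{J_1}(B+h)-\max_{J_2}(B+h)$$
have densities at most $C\delta^{-1/2}$. The same argument with one interval shows that $\min_J(B+h)$ has density at most $C$. This proves (a).

The bridges
$$U=B_1-B_2,\qquad V=B_1+B_2-2B_3,\qquad W=B_1+B_2+B_3$$
are independent. We have $g_1=U$, $g_2=(V-U)/2$ and $B_1=W/3+U/2+V/6$. Applying the density bound to $W$ gives
$$\mathbb P(\mathsf{Tie}\mid U,V)\le C\sigma\delta^{-1/2}.\tag{6}$$
This also holds, trivially, when $\delta=\sigma^2$. Thus (d) will follow from the bridge version of (c).

*The cost of staying ordered.* Fix a $\delta$-triple. Outside a negligible event, $U$ and $V$ oscillate by at most $\lambda^2\delta^{1/2}$ on $J$. Condition on their restrictions to $J$. The four remaining pieces of $U$ and $V$ are independent bridges of duration at least 1, and all are nonnegative on $\mathsf O$. By the reflection principle, such a bridge from $a\ge0$ to $b\ge0$ stays nonnegative with probability at most $ab$. The outer endpoint values are at most $2\lambda$.

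For (b), the event $\min_JU\in[0,\sigma]$ has probability at most $C\sigma$. Together with the oscillation bound, it forces $U\lessapprox\delta^{1/2}$ at both ends of $J$. The two outer pieces of $U$ then contribute a factor $\lessapprox\delta$. So $\mathbb P(\mathsf O,\ \min_Jg_1\le\sigma)\lessapprox\sigma\delta$, and (6) gives (b).

For (c), on $\mathsf O\cap\mathsf{Pinch}$ some triple in $\mathcal T$ satisfies
$$\min_{J_1}U,\quad\min_{J_2}U,\quad\min_J\tfrac12(V-U)\ \in[0,\sigma].$$
Apply the density bounds first to $V$ given $U$, and then to $U$. This event has probability at most $C\sigma^3\delta^{-1/2}$; when $\delta=\sigma^2$, drop the second condition. Together with the oscillation bound, it forces $U,V\lessapprox\delta^{1/2}$ at both ends of $J$. The four outer pieces contribute a factor $\lessapprox\delta^2$. The total is $\lessapprox\sum_{\mathcal T}\sigma^3\delta^{3/2}\lessapprox\sigma^3$. ∎

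## 4. Arm estimates

A geodesic from $z$ to $(y,u)$ is *$\rho$-optimal for $f$* in a given window if
$$\mathcal L(z;y,u)+f(y)\ge\mathcal L(z;y',u)+f(y')-\rho$$
for every $y'$ in that window.

Given $\rho$ and $\Lambda$, an *arm* is a geodesic $\pi:[0,1]\to[-\Lambda,\Lambda]$ with $|\pi(0)|\le\rho^2$. We define three events, indexed by their exponents:

- $E_1$: there are two disjoint arms.
- $E_2$: there are two disjoint arms, both $\rho$-optimal for $f$ in $[-\Lambda,\Lambda]$.
- $E_3$: there are three disjoint arms.

**Proposition 2.** *Fix $A\ge1$. Uniformly in $\rho\ge\varepsilon$, $1\le\Lambda\le\lambda^A$ and deterministic continuous $f$,*
$$\mathbb P(E_\kappa)\lessapprox\rho^\kappa\qquad(\kappa=1,2,3).$$

*Proof.* **Step 1: a time at which all arms are close.** The window $[-\Lambda,\Lambda]$ is too wide for Lemma 1, so we first find a better scale. Put
$$R=4\lambda^A,\quad\theta=R^{-3},\quad t_j=\theta^j,\quad M=\lceil\lambda^{1/2}\rceil,\quad K=\lceil\lambda^{1/4}\rceil.$$
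Since $t_{2M}^{-1}\lessapprox1$, the proposition is trivial unless $\rho^3\le t_{2M}$, which we now assume.

We claim that, outside a negligible event, there is an odd $j<2M$ such that
$$|\pi(t_j)|\le Kt_j^{2/3}\quad\text{for every arm }\pi.\tag{7}$$

Every arm lies between the two geodesics from $(\pm2\rho^2,0)$ to $(\pm2\Lambda,1)$. Their constants in (F3) are at most $\lambda^{1/2}$ outside a negligible event. In that case, for all $j\le2M$,
$$|\pi(t_j)|\le2\rho^2+2\Lambda t_j+\lambda t_j^{2/3}<Rt_j^{2/3}.$$
So on $[t_{j+1},t_{j-1}]$ every arm lies between the geodesics $\gamma_j^\pm$ from $(\pm Rt_{j+1}^{2/3},t_{j+1})$ to $(\pm Rt_{j-1}^{2/3},t_{j-1})$.

At time $t_j$, the chords of $\gamma_j^\pm$ have absolute value at most $R(\theta^{2/3}+\theta^{1/3})t_j^{2/3}\le2t_j^{2/3}$. By (F3),
$$\mathbb P\big(\max_\pm|\gamma_j^\pm(t_j)|>Kt_j^{2/3}\big)\le C\exp\big(-cK^3/\log(4/\theta)\big).$$
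These events are independent for odd $j$. All $M$ of them occur with probability at most $\exp(-c\lambda^{5/4}/\log\lambda)$, which is negligible. This proves the claim.

Since $M\lessapprox1$, it suffices to bound the probability that $E_\kappa$ and (7) hold for one given odd $j$. Write $t=t_j$.

**Step 2: $E_1$ and $E_3$.** Fix $\eta\in(0,1)$ and put $\sigma=\varepsilon^{-\eta}\rho$. It suffices to prove the bounds with $\sigma$ in place of $\rho$, and we may assume $\sigma\le1$.

Rescale the time interval $[0,t]$ to $[0,1]$, and let $\mathcal S$ and $\mathcal A$ refer to the rescaled landscape. The rescaled arms run from points $x_i$ with $|x_i|\le\rho^2t^{-2/3}\le1$ to points $y_i\in I=[-K,K]$.

Extend $\mathcal R$ to unordered tuples by sorting. By (2) and Kolmogorov's criterion, its Hölder seminorm of any order below $1/2$ on a unit cube has all moments, bounded uniformly in the cube. We use this on $O(K^3)$ cubes, and recall that $t^{-1}\lessapprox1$. It follows that, outside a negligible event,
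$$|\mathcal S(\mathbf x,\mathbf y)-\mathcal S(0^k,\mathbf y)|\le\sigma/4\tag{8}$$
for all $k\le3$ and all $\mathbf x,\mathbf y$ in the ranges above.

Disjoint arms satisfy $\mathcal S(\mathbf x,\mathbf y)=\sum_i\mathcal S(x_i,y_i)$. By (8) and (3), two disjoint arms force
$$\min_{[y_1,y_2]}g_1\le\sigma.\tag{9}$$
By (8) and (4), three force $\mathsf{Pinch}$. Lemma 1(a) and (c) prove the cases $\kappa=1,3$, for every $A$.

**Step 3: $E_2$.** Put
$$F(y)=t^{-1/3}\max_{|y'|\le\Lambda}\big[\mathcal L(t^{2/3}y,t;y',1)+f(y')\big].$$
This function depends only on the landscape during $[t,1]$. By $\rho$-optimality and (F1), $y_i$ maximizes $\mathcal S(x_i,\cdot)+F$ up to an error $\rho t^{-1/3}\le\sigma/2$. By (8), both $y_1$ and $y_2$ maximize $\mathcal A_1+F$ on $I$ up to an error $\sigma$.

Choose a triple in $\mathcal T$ with $(y_1,y_2)\in J_1\times J_2$. Using (9), we see that both of the following events occur:

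1. $\min_Jg_1\le\sigma$, and $\mathsf{Tie}$ holds for $F$.
2. There are two disjoint geodesics $[t,1]\to[-\Lambda,\Lambda]$ starting in $t^{2/3}J$.

For a given triple, the second event depends only on the landscape during $[t,1]$. Since $t\le1/2$, translation and scaling place it inside an event $E_1$ with parameters $(12K\delta)^{1/2}$ and $\lambda^{A+1}$. Its probability is therefore $\lessapprox\delta^{1/2}$.

Conditionally on the landscape during $[t,1]$, the first event has probability $\lessapprox\sigma^2\delta^{1/2}$ by Lemma 1(b). Summing over triples and using (5) gives $\sum_{\mathcal T}\sigma^2\delta\lessapprox\sigma^2$. ∎

## 5. Counting exceptional cells

A *cell* is a rectangle $[x,x+\varepsilon^2)\times[s,s+\varepsilon^3)$ with *corner* $(x,s)\in\varepsilon^2\mathbb Z\times\varepsilon^3\mathbb Z$. An *$H$-column* consists of $H$ consecutive cells in the time direction, and an *$H$-row* of $H$ consecutive cells in the space direction. In $\mathbb R^4$, cells, $H$-columns and $H$-rows are products of two planar ones.

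A set is *$(\mu,\nu)$-sparse* if it meets $\lessapprox H^\mu$ cells of each $H$-column and $\lessapprox H^\nu$ cells of each $H$-row, uniformly in $H\ge1$. Every planar set is $(1,1)$-sparse.

Fix $n\in\mathbb N$, a rational time $\tau\in[-n,n]$, and points $\xi_1,\xi_2\in\mathbb Q^2$ at times after $\tau$. Put
$$Q=[-n,n]\times[-n,\tau-1/n],\qquad D(p)=\mathcal L(p;\xi_2)-\mathcal L(p;\xi_1).$$

- Let $\Sigma_k$ be the set of $p\in Q$ from which $k$ geodesics run to time $\tau$, stay in $[-n,n]$, and meet only at $p$.
- Let $\Theta(w,\varepsilon)$ be the set of $p\in\Sigma_2$ with $|D(p)-w|\le\varepsilon$ for which two such geodesics extend to geodesics from $p$ to $\xi_1$ and $\xi_2$, respectively.

**Proposition 3.** *Almost surely:*

- *$\Sigma_2$ is $(\frac23,\frac12)$-sparse;*
- *$\Theta(w,\varepsilon)$ is $(\frac13,0)$-sparse, uniformly in $w\in\mathbb R$;*
- *$\Sigma_3$ is $(0,0)$-sparse.*

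In the second assertion, the same $\varepsilon$ defines the set and the cells.

*Proof.* Write $X_1=\Sigma_2$, $X_2=\Theta(w,\varepsilon)$ and $X_3=\Sigma_3$, with $w$ deterministic for now. The exponents claimed for $X_\kappa$ are
$$\mu=1-\kappa/3,\qquad\nu=\max\{1-\kappa/2,\,0\}.$$
We consider only cells meeting $Q$, so we may assume $H=O(\varepsilon^{-3})$.

**Step 1: confinement.** Let $\mathcal G$ be the following event. For every cell, with corner $(x,s)$, every geodesic $\pi$ from that cell to $[-n,n]\times\{\tau\}$ satisfies
$$|\pi(s+h)-x|\le\lambda^2h^{2/3}\qquad(\varepsilon^3\le h\le\tau-s).$$

The complement of $\mathcal G$ is negligible. Indeed, let $\gamma^\pm$ be the geodesics from $(x\pm3\lambda\varepsilon^2,s)$ to $(\pm(n+1),\tau)$. By (F3) and a union bound over cells, outside a negligible event they all satisfy
$$|\gamma^\pm(s+h)-\gamma^\pm(s)|\le\lambda\max(h,\varepsilon^3)^{2/3}.$$
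The cell then lies strictly between $\gamma^-$ and $\gamma^+$. By (F1), $\pi$ stays between them, which gives the required bound.

**Step 2: local events.** For points $z$ at times at most $\tau$, put
$$\Phi(z)=\max\{\mathcal L(z;\xi_1)+w,\ \mathcal L(z;\xi_2)\}.$$
For a corner $z=(x,s)$ and $\varepsilon^3\le a\le b\le\tau-s$, we define an event $E(z;a,b)$. If $b<2a$, it is the sure event. Otherwise it requires two disjoint geodesics on $[s+a,s+b]$, or three if $\kappa=3$, which:

- start within $\lambda^2a^{2/3}$ of $x$;
- stay in the window $[x-\lambda^2b^{2/3},\,x+\lambda^2b^{2/3}]$;
- if $\kappa=2$, are $\varepsilon$-optimal for $\Phi(\cdot,s+b)$ in that window.

On $\mathcal G$, if the cell with corner $z$ contains a point $p\in X_\kappa$, then all the events $E(z;a,b)$ occur. Only optimality needs checking. Note that $\Phi(v)\ge\mathcal L(v;v')+\Phi(v')$ whenever $v$ is earlier than $v'$. If $v,v'$ are successive points on either of the two geodesics from $p$, then $|D(p)-w|\le\varepsilon$ gives
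$$\mathcal L(p;v)+\mathcal L(v;v')+\Phi(v')\ge\Phi(p)-\varepsilon\ge\mathcal L(p;v)+\Phi(v)-\varepsilon.$$
Cancelling $\mathcal L(p;v)$ shows that the segment from $v$ to $v'$ is $\varepsilon$-optimal.

Let $\mathcal F_u$ be generated by the landscape during $[u,\infty)$. The event $E(z;a,b)$ belongs to $\mathcal F_{s+a}$, and $\Phi(\cdot,s+b)$ is $\mathcal F_{s+b}$-measurable. Rescale and apply Proposition 2 with $\rho=2\lambda(a/b)^{1/3}$. This gives
$$\mathbb P\big(E(z;a,b)\mid\mathcal F_{s+b}\big)\lessapprox(a/b)^{\kappa/3}.\tag{10}$$

**Step 3: columns.** Fix $N\ge2$. Consider cells with corners $(x,s_1),\dots,(x,s_N)$, where $s_{i+1}-s_i=j_i\varepsilon^3>0$. If $\mathcal G$ holds and all these cells meet $X_\kappa$, then $E((x,s_i);\varepsilon^3,j_i\varepsilon^3)$ occurs for each $i<N$. Applying (10) successively, starting from the earliest time, bounds the probability by $\lessapprox\prod_{i<N}j_i^{-\kappa/3}$.

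If $Z$ counts the cells of an $H$-column that meet $X_\kappa$, we obtain
$$\mathbb E\Big[\binom ZN\mathbf 1_{\mathcal G}\Big]\lessapprox H\Big(\sum_{j\le H}j^{-\kappa/3}\Big)^{N-1}\lessapprox\varepsilon^{-3}H^{\mu N}.\tag{11}$$

**Step 4: rows.** Consider cells with corners $(x_1,s),\dots,(x_N,s)$, where $x_{i+1}-x_i=j_i\varepsilon^2>0$. Sort the gaps as $j_{(1)}\le\dots\le j_{(N-1)}$, and put
$$h_0=\varepsilon^3,\qquad h_m=\varepsilon^3\max\{1,\ j_{(m)}/\lambda^4\}^{3/2}.$$
For small $\varepsilon$, all $h_m\le1/n\le\tau-s$. Let $C_m$ be the intersection of the events $E(z;h_{m-1},h_m)$, where $z$ ranges over the left endpoints of the $N-m$ largest gaps. We claim that
$$\mathbb P(C_m\mid\mathcal F_{s+h_m})\lessapprox(h_{m-1}/h_m)^{(N-m)\kappa/3}.\tag{12}$$

This is trivial if $h_m<2h_{m-1}$. Otherwise the chosen corners are at mutual distance at least $\lambda^4h_m^{2/3}$. Given $\mathcal F_{s+h_m}$, each event depends only on the landscape within its own rectangle, which has half-width $\lambda^2h_m^{2/3}$ and duration at most $h_m$. By (F6) and scaling, the conditional probability factorizes up to an error $O(e^{-c\lambda^{12}})$. Now (10) gives (12).

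Since $C_m\in\mathcal F_{s+h_{m-1}}$, the bounds (12) multiply. The probability that $\mathcal G$ holds and all $N$ cells meet $X_\kappa$ is therefore
$$\lessapprox\prod_{m<N}\Big(\frac{h_{m-1}}{h_m}\Big)^{(N-m)\kappa/3}=\prod_{m<N}\Big(\frac{h_0}{h_m}\Big)^{\kappa/3}\lessapprox\prod_{i<N}j_i^{-\kappa/2}.$$
Summing as before gives the final bound of (11) for rows, with $\nu$ in place of $\mu$.

**Step 5: uniformity.** Fix $\eta>0$. By (11),
$$\mathbb P(Z>\varepsilon^{-\eta}H^\mu,\ \mathcal G)\lessapprox\varepsilon^{N\eta-3}$$
for every $N$, so this event is negligible. The same holds for rows. Take a union bound over the polynomially many columns, rows and levels $w\in\varepsilon\mathbb Z\cap[-1/\varepsilon,1/\varepsilon]$, and apply the Borel–Cantelli lemma.

Finally, $D$ is bounded on $Q$, and each $\Theta(w,\varepsilon)$ lies in the union of two such sets with levels in $\varepsilon\mathbb Z$. This gives uniformity over all real $w$. ∎

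Summing the column bound over $O(\varepsilon^{-2})$ columns of height $O(\varepsilon^{-3})$ shows that
$$\Theta(w,\varepsilon)\text{ meets }\lessapprox\varepsilon^{-3}\text{ cells, uniformly in }w.\tag{13}$$

We need one more count. Fix $\xi\in\mathbb Q^2$ at a time after $\tau$, and disjoint compact intervals $J_1,J_2\subset[-n,n]$ with rational endpoints. Let $Y$ be the set of $p\in\Sigma_3$ such that, for each $i=1,2$, some geodesic from $p$ to $\xi$ passes through $J_i\times\{\tau\}$.

**Lemma 4.** *Almost surely, $Y$ meets $\lessapprox\varepsilon^{-1}$ cells.*

*Proof.* If $p\in Y$, then $\mathcal L(p^3;\mathbf y,\tau)=\sum_i\mathcal L(p;y_i,\tau)$ for some ordered $\mathbf y\in[-n,n]^3$. Also, $\mathcal L(p;\cdot,\tau)+\mathcal L(\cdot,\tau;\xi)$ has equal maxima on $J_1$ and $J_2$. By the Hölder continuity in (F4), replacing $p$ by the corner $z$ of its cell introduces errors $\lessapprox\varepsilon$ in both identities.

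Fix $\eta\in(0,1)$ and put $\sigma=\varepsilon^{1-\eta}$. Translate and rescale so that $z$ becomes $(0,0)$ and $\tau$ becomes 1. The scaling factors are bounded above and below. By (4), almost surely for all small $\varepsilon$, the line ensemble of every cell meeting $Y$ satisfies $\mathsf{Pinch}\cap\mathsf{Tie}$. Here $K$ and $\delta$ are fixed, and $f$ is the rescaled function $\mathcal L(\cdot,\tau;\xi)$, which is independent of that ensemble.

By Lemma 1(d), the expected number of cells with this property is $\lessapprox\varepsilon^{-5}\sigma^4=\varepsilon^{-1-4\eta}$. Markov's inequality and the Borel–Cantelli lemma finish the proof. ∎

From now on we work on the almost sure event where Dauvergne's theorem, the pathwise statements of Section 2 and the results of this section hold. We require this for all choices of the rational data, both for $\mathcal L$ and for its time reversal. A prime denotes a time-reversed set. The rest of the argument is deterministic, so it applies to all $\beta$ at once.

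## 6. Proofs of the main results

### Comparing dimensions

**Lemma 5.** *Let $A\subset\mathbb R^{2m}$ with $m\in\{1,2\}$, and let $d=\dim_{1:2:3}A$. Then*
$$\dim_\beta A\le\begin{cases}\min\{d/2,\ \ m+\beta(d-2m)/3\},&\beta\le3/2,\\ \min\{\beta d/3,\ \ m\beta+(d-3m)/2\},&\beta\ge3/2.\end{cases}\tag{14}$$
*If $A$ is a countable union of $(\mu,\nu)$-sparse sets, then*
$$\dim_\beta A\ge\begin{cases}d/2-\mu(3/2-\beta),&\beta\le3/2,\\ \beta d/3-\nu(2\beta/3-1),&\beta\ge3/2.\end{cases}\tag{15}$$
*For every $A$,*
$$\dim_E\Pi_xA=\lim_{\beta\to0}\dim_\beta A,\qquad\dim_E\Pi_tA=\lim_{\beta\to\infty}\beta^{-1}\dim_\beta A.\tag{16}$$

*Proof.* The dimension $d$ can be computed from covers by cells, using the sums $\sum\varepsilon_i^\alpha$. A cell fits in one $\beta$-box of size $\max\{\varepsilon^2,\varepsilon^{3/\beta}\}$. For $\beta\le3/2$ it is also covered by $O(\varepsilon^{m(2-3/\beta)})$ boxes of size $\varepsilon^{3/\beta}$. For $\beta\ge3/2$ it is covered by $O(\varepsilon^{m(3-2\beta)})$ boxes of size $\varepsilon^2$. This proves (14).

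For (15), countable stability lets us assume that $A$ is sparse. Take $\eta>0$, $\alpha>\dim_\beta A$, and an arbitrarily fine cover by $\beta$-boxes with $\sum r_i^\alpha\le1$.

If $\beta\le3/2$, a box of size $r$ lies in $O(1)$ $H$-columns with $\varepsilon^2\asymp r$ and $H\asymp r^{\beta-3/2}$. Its intersection with $A$ is covered by $O(\varepsilon^{-\eta}H^\mu)$ cells. Hence $d\le2\alpha+2\mu(3/2-\beta)+\eta$.

If $\beta\ge3/2$, use $H$-rows with $\varepsilon^3\asymp r^\beta$ and $H\asymp r^{1-2\beta/3}$. This gives $\beta(d-\eta)/3\le\alpha+\nu(2\beta/3-1)$, proving (15).

For (16), project covers of $A$. Conversely, lift covers of the projections to covers of bounded parts of $A$. This gives
$$\dim_E\Pi_xA\le\dim_\beta A\le\dim_E\Pi_xA+m\beta,$$
$$\beta\dim_E\Pi_tA\le\dim_\beta A\le\beta\dim_E\Pi_tA+m.\qquad∎$$

### Proof of Theorem B

The set $\mathrm{Star}_k$ is a countable union of sets $\Sigma_k$ and $\Sigma_k'$. For $\mathrm{Star}_2$, apply (14) and (15) with $m=1$, $d=4$ and $(\mu,\nu)=(2/3,1/2)$. The two bounds agree and give the stated formula.

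Every $A\subset\mathrm{Star}_3$ is a countable union of $(0,0)$-sparse sets. Hence
$$\dim_\beta A=\max\{1/2,\ \beta/3\}\,\dim_{1:2:3}A.$$
The remaining claims follow from (16) and $\dim_{1:2:3}\mathrm{Star}_3=2$. ∎

### Proof of Theorem A

**Decomposition.** Let $(p;q)=(x,s;y,t)\in N(G)$, with degrees $k$ at $p$ and $\ell$ at $q$. Choose the following data.

- Rationals $s<\tau<\tau'<t$ such that all interior vertices have times in $(\tau,\tau')$.
- An integer $n$ with $\Gamma(p;q)\subset(-n,n)^2$ and $\min\{\tau-s,\ t-\tau'\}\ge1/n$.
- The points $v_1,\dots,v_k$ of $\Gamma(p;q)$ at time $\tau$, and its points $v'_1,\dots,v'_\ell$ at time $\tau'$.
- The set $S$ of pairs $(i,j)$ such that $v_i$ and $v_j'$ lie on a common geodesic from $p$ to $q$.
- Rational points $\xi_i$ and $\xi_j'$ such that $v_i$ is interior to a geodesic from $p$ to $\xi_i$, and $v_j'$ is interior to a geodesic from $\xi'_j$ to $q$.

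By (F2), such data exist and range over a countable set. So $N(G)$ is a countable union of *pieces* $P$, each consisting of pairs that share the same data.

On a piece we have $p\in\Sigma_k$, $q\in\Sigma'_\ell$, and
$$\mathcal L(p;q)=\mathcal L(p;v_i)+\mathcal L(v_i;v'_j)+\mathcal L(v'_j;q)\qquad((i,j)\in S).\tag{17}$$
We draw two consequences. Each also holds with $p$ and $q$ interchanged.

**(I)** *If $k=2$ and $q$ is restricted to one cell, then $p$ is restricted to $\lessapprox1$ sets $\Theta(w,\varepsilon)$.*

Choose $(1,j_1),(2,j_2)\in S$. Since $\mathcal L(p;\xi_i)=\mathcal L(p;v_i)+\mathcal L(v_i;\xi_i)$, equation (17) gives
$$D(p)=\mathcal L(v'_{j_1};q)-\mathcal L(v'_{j_2};q)+c_P$$
for a constant $c_P$. By Hölder continuity, the right side oscillates by $\lessapprox\varepsilon$ on a cell, uniformly in the cell. This proves (I).

**(II)** *Suppose $|V|=k+\ell$. If $\ell=2$, then $q\in\Theta'(w_P,\varepsilon)$ for a constant $w_P$ and all $\varepsilon$. If $\ell=3$, then $q$ takes finitely many values on $P$.*

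Between times $\tau$ and $\tau'$, the network is a forest with $k+\ell$ leaves and $|V|-2$ vertices of degree 3. It has $(k+\ell-|V|+2)/2=1$ component. If the geodesic segments corresponding to $(i,j),(i',j')\in S$ meet, then $(i,j')\in S$ by (F1). Thus $S$ is a connected bipartite graph.

By (17), all differences $\mathcal L(v_j';q)-\mathcal L(v'_{j'};q)$ are then constant on $P$. This proves the claim for $\ell=2$, and part 3 of (F2) gives it for $\ell=3$.

**Lower bounds.** By symmetry, if some endpoint has degree 2, we take it to be $p$. By Proposition 3 and (II), the set of values of $q$ on a piece is sparse with exponents:

- $(1,1)$ if $\ell=1$;
- $(2/3,1/2)$ if $\ell=2$, improving to $(1/3,0)$ when $|V|=k+\ell$;
- $(0,0)$ if $\ell=3$.

In a product of two columns or two rows, first count the possible cells for $q$. For each of them, count the possible cells for $p$. The second count has exponents $(1,1)$ if $k=1$ and $(0,0)$ if $k=3$. If $k=2$, it has exponents $(1/3,0)$, by (I) and the uniformity in $w$ in Proposition 3.

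Adding exponents shows that every piece is $(\mu,\nu)$-sparse, with the following values.

| $d(G)$ | 10 | 8 | 7 | 6 | 5 | 4, 3 | 2, 1, 0 |
|---|---|---|---|---|---|---|---|
| $\mu$ | 2 | 4/3 | 1 | 2/3 | 1 | 1/3 | 0 |
| $\nu$ | 2 | 1 | 1/2 | 0 | 1 | 0 | 0 |

Substituting these values and $\dim_{1:2:3}N(G)=d(G)$ into (15) gives every entry of Theorem A as a lower bound.

**Upper bounds.** For $d(G)\in\{10,8,7,6,2,1,0\}$, use (14) with $m=2$. This also handles $d(G)=4$ when $\beta\ge3/2$.

For $d(G)\in\{5,3\}$, we have $|V|=k+\ell$, and one endpoint has degree 3. By (II), that endpoint takes finitely many values on each piece. Fix it and apply (14) with $m=1$ to the other endpoint, whose set of values has 1:2:3 dimension at most $d(G)$. This gives the stated bounds.

It remains to treat $d(G)=4$ with $\beta<3/2$. Take $k=2$ and $\ell=3$. The network consists of an edge $p\to q$, an edge $p\to u$, and two edges $u\to q$. By the time reversal of part 2 of (F2), $u$ lies on a geodesic from a rational point $\xi$ to $q$. Both edges $u\to q$ are then final segments of geodesics from $\xi$, and they cross time $\tau'$ at distinct points. Hence $q$ belongs to one of the countably many time-reversed sets $Y'$ of Lemma 4. Subdivide the pieces so that $Y'$ is fixed on each.

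For small $r$, choose dyadic $\varepsilon\le\tilde\varepsilon$ with $\varepsilon^2\asymp r$ and $\tilde\varepsilon^3\asymp r^\beta$. By Lemma 4, $q$ lies in $\lessapprox\varepsilon^{-1}$ cells of scale $\varepsilon$. Each is covered by $O(1)$ planar $\beta$-boxes of size $r$.

For each such cell, (I) confines $p$ to $\lessapprox1$ sets $\Theta(w,\varepsilon)\subset\Theta(w,\tilde\varepsilon)$. By (13), each of these meets $\lessapprox\tilde\varepsilon^{-3}$ cells of scale $\tilde\varepsilon$. Each of those cells is covered by $O(\tilde\varepsilon^2/r)$ planar $\beta$-boxes of size $r$.

The piece is therefore covered by
$$\lessapprox\ \varepsilon^{-1}\cdot\tilde\varepsilon^{-3}\cdot\tilde\varepsilon^2r^{-1}\ \asymp\ r^{-3/2-\beta/3}$$
$\beta$-boxes of size $r$. Hence $\dim_\beta N(G)\le3/2+\beta/3$. ∎

### Proof of Corollary C

Part 2 follows from Theorem A and (16).

For part 1, use the enumeration in [D, §8]. Among the graphs with exactly $1,2,3,4,5,6$ paths from source to sink, the largest values of $d(G)$ are $10,8,6,6,3,3$, respectively. By Theorem A, the Euclidean dimension increases with $d(G)$, so these graphs determine the dimensions. ∎

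## References

Statement numbers for [D] refer to the arXiv version.

- **[B]** M. Bhatia, *Duality in the directed landscape and its applications to fractal geometry*, arXiv:2301.07704.
- **[BGH]** E. Bates, S. Ganguly, A. Hammond, *Hausdorff dimensions for shared endpoints of disjoint geodesics in the directed landscape*, Electron. J. Probab. 27 (2022).
- **[D]** D. Dauvergne, *The 27 geodesic networks in the directed landscape*, arXiv:2302.07802.
- **[D2]** D. Dauvergne, *Wiener densities for the Airy line ensemble*, Proc. London Math. Soc. (2024).
- **[DOV]** D. Dauvergne, J. Ortmann, B. Virág, *The directed landscape*, Acta Math. 229 (2022).
- **[DP]** D. Dauvergne, O. S. Pankratz, *Geodesic networks and the disjointness gap in the directed landscape*, arXiv:2602.09859.
- **[DZ]** D. Dauvergne, L. Zhang, *Disjoint optimizers and the directed landscape*, arXiv:2102.00954.
- **[GZ]** S. Ganguly, L. Zhang, *Fractal geometry of the space-time difference profile in the directed landscape via construction of geodesic local times*, arXiv:2204.01674.
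- **[H]** A. Hammond, *Exponents governing the rarity of disjoint polymers in Brownian last passage percolation*, Proc. London Math. Soc. 120 (2020).
- **[HP]** Z. Himwich, S. Parekh, *The directed landscape is a black noise*, arXiv:2404.16801.
- **[K]** R. Kaufman, *Une propriété métrique du mouvement brownien*, C. R. Acad. Sci. Paris 268 (1969).
- **[RS]** F. Rassoul-Agha, M. Sweeney, *Shocks, instability, and the twenty networks of infinite geodesics in the Directed Landscape*, arXiv:2604.12963.
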